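\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,stmaryrd}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prob}{Problem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\EU}{EU}
\DeclareMathOperator{\FU}{FU}
\DeclareMathOperator{\SU}{S^0U}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cE}{\mathcal E}
\newcommand{\RP}{\mathbb{RP}}

\title{General multiple commutator formulas for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider Bak's unitary group $\GU(2n,A,\Lambda)$, $n\ge3$, where $A$ is quasi-finite over a commutative ring of Bass--Serre dimension at most $d$. Hazrat, Vavilov and Zhang proved that a multiple commutator of congruence subgroups equals the same commutator of relative elementary subgroups, provided that one factor is elementary. They asked whether this proviso can be dropped for long commutators. We show that for left-normed commutators of any given length it can be dropped precisely when $n\ge d+2$. For all $n$ and $d$ we prove the formula for $m+1$ factors, $m\ge d+3-n$, all but two of which are elementary over semilocal rings. For even $n$ this bound is optimal up to a factor of two. Finally, for general linear groups over any commutative ring, and for symplectic and orthogonal groups when $2$ is invertible, balanced commutators require neither an elementary factor nor a dimension condition. In particular, the non-stable $K_1$ of these groups is always solvable.
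\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\GU(2n,A,\Lambda)$, $n\ge3$, is Bak's hyperbolic unitary group over a form ring $(A,\Lambda)$. A form ideal $(I,\Gamma)$ determines a principal congruence subgroup $\GU(2n,I,\Gamma)$ and a relative elementary subgroup $\EU(2n,I,\Gamma)$. Take form ideals $(I_i,\Gamma_i)$, $0\le i\le m$, where $m\ge1$, and subgroups
\[ \EU(2n,I_i,\Gamma_i)\le G_i\le\GU(2n,I_i,\Gamma_i). \]
We study the validity of the \emph{multiple commutator formula}
\begin{equation}\label{mcf}
\llbracket G_0,\ldots,G_m\rrbracket=
\llbracket \EU(2n,I_0,\Gamma_0),\ldots,\EU(2n,I_m,\Gamma_m)\rrbracket,
\end{equation}
where $\llbracket\ldots\rrbracket$ is an arrangement of commutator brackets, the same on both sides.

Let us first recall what is known. Our point of departure is \cite[Theorems 5 and 6]{HVZ}.

\begin{The}[Hazrat--Vavilov--Zhang]\label{T:HVZ}
Let $A$ be quasi-finite over a commutative ring $R$. If $G_j=\EU(2n,I_j,\Gamma_j)$ for some $j$, then \eqref{mcf} holds.
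\end{The}

Problem~1 of \cite{HVZ} asks for a proof of the \emph{general} multiple commutator formula. This is the left-normed formula \eqref{mcf} with $G_i=\GU(2n,I_i,\Gamma_i)$ for all $i$, under the assumption that $R$ has Bass--Serre dimension $\delta(R)=d$ and $m\ge d$.

For general linear groups in the stable range, double commutators were computed by Mason and Stothers \cite{MS}. Bak \cite{Bak} proved that $K_1$ of a finite-dimensional ring is nilpotent by abelian. This was extended to unitary groups by Hazrat \cite{Haz}, and to one form ideal by Bak, Hazrat and Vavilov \cite{BHV}. Voronetsky \cite{Vor2} recently treated the absolute case for isotropic reductive groups, again over finite-dimensional rings. With several ideals, a general formula was announced for $\GL$ in \cite{yoga}, and Stepanov \cite{Step} proved one for simply connected Chevalley groups. The later work of Vavilov and Zhang \cite{VZ} on unitary groups removes commutativity conditions from the formulas for elementary subgroups. As far as we know, Problem~1 of \cite{HVZ} has remained open.

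Our first result is the unitary Mason--Stothers theorem, whose absence is pointed out in \cite[\S11]{HVZ}. It needs no commutativity condition.

\begin{The}\label{T:MS}
Let $(A,\Lambda)$ be any form ring and let $n\ge\max(\sr(A)+1,3)$. Then for any two form ideals
\[ [\GU(2n,I,\Gamma),\GU(2n,J,\Delta)]=[\EU(2n,I,\Gamma),\EU(2n,J,\Delta)]. \]
\end{The}

The next result settles the problem completely. The answer does not depend on $m$.

\begin{The}\label{T:range}
Fix $n\ge3$, $d\ge0$ and $m\ge1$. The formula
\[ [\GU(2n,I_0,\Gamma_0),\ldots,\GU(2n,I_m,\Gamma_m)]=
[\EU(2n,I_0,\Gamma_0),\ldots,\EU(2n,I_m,\Gamma_m)] \]
holds for all quasi-finite form algebras over rings $R$ with $\delta(R)\le d$, and all form ideals, if and only if $n\ge d+2$. For $n\le d+1$ it fails already for the split orthogonal group of an affine algebra over a field.
\end{The}

Thus outside the stable range the expected formula has to be corrected. Following \cite{Bak,Haz,BHV}, let $\SU(2n,I,\Gamma)$ consist of those elements of $\GU(2n,I,\Gamma)$ which become elementary of level $(I,\Gamma)$ in every semilocalisation, see \S\ref{sec3}. For the general linear group over a commutative ring this is the congruence subgroup of the special linear group. An \emph{innermost bracket} is a bracket of the form $[G_i,G_{i+1}]$.

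\begin{The}\label{T:general}
Let $A$ be quasi-finite over $R$, and let $\delta(R)\le d$. Suppose that in $\llbracket G_0,\ldots,G_m\rrbracket$ one can mark $k\ge1$ innermost brackets and, outside them, $l\ge0$ factors $G_j\le\SU(2n,I_j,\Gamma_j)$, so that
\[ k+l\ge d+3-n. \]
Then \eqref{mcf} holds.
\end{The}

In particular, \eqref{mcf} holds for $m\ge d+3-n$ whenever all factors, except possibly the two in one innermost bracket, lie in the groups $\SU$. Since $n\ge3$, this covers the whole range $m\ge d$ proposed in \cite{HVZ}. The shape of the bound is suggested by the linear case \cite{Bak,yoga}. It has the right order of growth.

\begin{The}\label{T:lower}
Let $n\ge3$, $m\ge1$, and put $N=n$ for even $n$ and $N=2n$ for odd $n$. There is a form ring, module finite over a real affine algebra of dimension $N-1+2m$, for which the left-normed commutator of $m+1$ copies of $\SU(2n,A,\Lambda)$ is not contained in $\EU(2n,A,\Lambda)$.
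\end{The}

Theorem~\ref{T:HVZ} has no dimension condition, while Theorem~\ref{T:general} has no elementary factor. One would like to dispense with both. For left-normed commutators this is impossible, by Theorem~\ref{T:range}. However, it can be done for other arrangements in the following classical situations, where $R$ is an arbitrary commutative ring.
\par\smallskip
$\bullet$ The group $\GL(2n,R)$, where $A=R\times R$ with the exchange involution.
\par\smallskip
$\bullet$ The group $\Sp(2n,R)$, where $2$ is invertible in $R$.
\par\smallskip
$\bullet$ The split group $\Or(2n,R)$, where $2$ is invertible in $R$.
\par\smallskip\noindent
The \emph{balanced} arrangement of depth $0$ is a single factor. That of depth $j+1$ is the commutator of two balanced arrangements of depth $j$.

\begin{The}\label{T:free}
In these three situations \eqref{mcf} holds for the balanced arrangement of any depth $j\ge4n+4$, for all form ideals and all $G_i$. In particular, $\GU(2n,A,\Lambda)/\EU(2n,A,\Lambda)$ is solvable of derived length at most $4n+4$.
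\end{The}

The positive results rest on two tools. The first is an iterated double of the form ring, which turns membership in a mixed commutator subgroup into membership in an absolute elementary group. Doubling along one ideal is a classical device, and splitting of ideals is central in \cite{Step}. The second is Lemma~\ref{L:main}: if $g$ is elementary after inverting $s$, and $h$ after inverting $t$, then $[g,h]$ is elementary after inverting $s+t$. This is a multi-relative relative of Bak's localisation-completion lemma \cite{Bak} and of G.~W.~Whitehead's category argument \cite{Wh}. We prove it by Quillen--Suslin patching \cite{Qu,Sus}.

Topological counterexamples in non-stable $K$-theory go back to van der Kallen \cite{vdK} and Bak \cite[\S7]{Bak}, and ours follow that tradition. Theorem~\ref{T:free} is modelled on Zabrodsky's theorem that classical Lie groups are homotopy solvable \cite{Zab}, and on the homotopy nilpotency of loop spaces of spheres \cite{BG}. It uses the affine representability theorems of Asok, Hoyois and Wendt, who applied them in \cite{AHW2} to nilpotency of $K_1$ in finite dimension.

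The paper is arranged as follows. In \S\S\ref{sec2}--\ref{sec3} we fix notation and state the results we quote. In \S\ref{sec4} we construct the iterated double and prove Theorem~\ref{T:MS}. Patching is developed in \S\ref{sec5} and applied to commutators in \S\ref{sec6}. Theorem~\ref{T:general} is proved in \S\ref{sec7}, Theorems~\ref{T:range} and~\ref{T:lower} in \S\ref{sec8}, and Theorem~\ref{T:free} in \S\ref{sec9}. In \S\ref{sec10} we list what remains open.

\section{Form rings and form ideals}\label{sec2}

\subsection{}
Let $A$ be a ring with involution and let $\lambda$ be a central element with $\lambda\bar\lambda=1$. A \emph{form parameter} is an additive subgroup $\Lambda$ such that
\[ \{\xi-\lambda\bar\xi\mid\xi\in A\}\subseteq\Lambda\subseteq\{\xi\mid\xi=-\lambda\bar\xi\},\qquad \xi\Lambda\bar\xi\subseteq\Lambda\quad(\xi\in A). \]
A \emph{form ideal} $\fa=(I,\Gamma)$ consists of an ideal $I=\bar I$ and an additive subgroup $\Gamma$ with $\Gamma_{\min}(I)\subseteq\Gamma\subseteq I\cap\Lambda$ and $\xi\Gamma\bar\xi\subseteq\Gamma$ for all $\xi\in A$. Here $\Gamma_{\min}(I)$ is generated by the elements $\xi-\lambda\bar\xi$ and $\xi\alpha\bar\xi$, where $\xi\in I$, $\alpha\in\Lambda$. The symmetrised product of $\fa$ and $\fb=(J,\Delta)$ is the form ideal $\fa\circ\fb=(I\circ J,\Gamma\circ\Delta)$, where
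\[ I\circ J=IJ+JI,\qquad \Gamma\circ\Delta=\Gamma_{\min}(I\circ J)+{}^J\Gamma+{}^I\Delta, \]
and ${}^J\Gamma$ is generated by all $\xi\gamma\bar\xi$ with $\xi\in J$, $\gamma\in\Gamma$.

\subsection{}
A commutative ring $B$ is a \emph{ring of scalars} if $A$ is a $B$-algebra, the involution is $B$-linear, and $\Lambda$ and the relative form parameters under consideration are $B$-modules. Let $C$ be a localisation of a polynomial ring over $B$. Tensoring with $C$ gives a form ring $(A_C,\Lambda_C)$ and form ideals $\fa_C$, and $(\fa\circ\fb)_C=\fa_C\circ\fb_C$. Both facts follow from the identity
\begin{equation}\label{cross}
\xi\alpha\bar\eta+\eta\alpha\bar\xi=\zeta-\lambda\bar\zeta,\qquad\text{where }\zeta=\xi\alpha\bar\eta,\ \ \alpha=-\lambda\bar\alpha.
\end{equation}
We write $A_s$, $A[x]$ and so on, and often denote a matrix and its localisations by the same letter.

\subsection{}
An $R$-algebra is \emph{quasi-finite} if each of its finite subsets lies in a module finite subalgebra. As in \cite{HVZ}, we regard $R$ as a central subring stable under the involution, and let $R_0$ be the subring generated by all $r\bar r$. It is a ring of scalars for all form ideals. Since $r+\bar r\in R_0$, the ring $R$ is integral over $R_0$. Hence $A$ is also quasi-finite over $R_0$.

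The inequality $\delta(R)\le d$ means that $\Max(R)$ is a finite union of Noetherian subspaces of dimension at most $d$. For quasi-finite $A$, Bass' theorem \cite[Chapter V, \S3]{Bass} gives
\begin{equation}\label{bass}
\sr(A)\le\delta(R)+1.
\end{equation}

\section{Unitary groups and relative subgroups}\label{sec3}

\subsection{}
Index the basis of $A^{2n}$ by $1,\ldots,n,-n,\ldots,-1$, and put
\[ f(u,v)=\bar u_1v_{-1}+\ldots+\bar u_nv_{-n},\qquad \langle u,v\rangle=f(u,v)+\lambda\overline{f(v,u)}. \]
The group $\GU(\fa)=\GU(2n,I,\Gamma)$ consists of the invertible matrices $g\equiv e\pmod I$ which preserve $\langle\ ,\ \rangle$ and preserve $f(u,u)$ modulo $\Gamma$. Expanding $u$ in the basis, one sees that the last condition may be replaced by
\begin{equation}\label{basis}
f(ge_i,ge_i)\in\Gamma\quad\text{for all }i.
\end{equation}
We write $\GU(A)$ and $\EU(A)$ in the absolute case $\fa=(A,\Lambda)$.

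Let $\varepsilon(i)=\pm1$ be the sign of $i$. The elementary transvections of level $\fa$ are
\begin{align*}
T_{ij}(\xi)&=e+\xi e_{ij}-\lambda^{(\varepsilon(j)-\varepsilon(i))/2}\bar\xi e_{-j,-i},&&i\ne\pm j,\ \ \xi\in I,\\
T_{i,-i}(\xi)&=e+\xi e_{i,-i},&&\xi\in\lambda^{-(\varepsilon(i)+1)/2}\Gamma.
\end{align*}
They are additive in $\xi$ and generate a group $\FU(\fa)$. Its normal closure in $\EU(A)=\FU(A,\Lambda)$ is $\EU(\fa)$. The groups $\GU(\fa)$ are normal in $\GU(A)$, and for quasi-finite $A$ so are the groups $\EU(\fa)$, see \cite{BV}.

A \emph{semilocalisation} is a ring $C=S^{-1}R_0$, where $S$ is the complement of a finite union of maximal ideals. The group $\SU(\fa)$ consists of all $g\in\GU(\fa)$ whose image lies in $\EU(\fa_C)$ for every semilocalisation $C$. It is normal in $\GU(A)$.

\subsection{}
The following level computation is \cite[Lemmas 7 and 8]{HVZ}.

\begin{Lem}\label{L:level}
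For any form ring and any form ideals,
\[ \EU(\fa\circ\fb)\le[\FU(\fa),\FU(\fb)]\le[\GU(\fa),\GU(\fb)]\le\GU(\fa\circ\fb). \]
\end{Lem}

Sinchuk \cite{Sin} proved that $\GU(2n,A,\Lambda)\cap\EU(2n+2,A,\Lambda)=\EU(2n,A,\Lambda)$ for $n\ge\max(\sr(A)+1,3)$; see also \cite[Theorem 3]{Vor1}. By the unitary Whitehead lemma \cite[\S5.4]{HO}, commutators are stably elementary. This gives the next lemma.

\begin{Lem}\label{L:stab}
If $n\ge\max(\sr(A)+1,3)$, then $[\GU(A),\GU(A)]\le\EU(A)$.
\end{Lem}

\subsection{}
An arrangement of brackets $T$ is either a single index $i$, or a pair $[T',T'']$ of arrangements. Let $A$ be quasi-finite, let form ideals $\fa_i$ be given, and let $C$ be a localisation of a polynomial ring over $R_0$. Define recursively
\begin{align*}
\fa_T&=\fa_i,&E_T(C)&=\EU(\fa_{i,C})&&\text{if }T=i,\\
\fa_T&=\fa_{T'}\circ\fa_{T''},&E_T(C)&=[E_{T'}(C),E_{T''}(C)]&&\text{if }T=[T',T''].
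\end{align*}
Thus $E_T=E_T(R_0)$ is the right hand side of \eqref{mcf}. The next lemma combines Theorem~\ref{T:HVZ} with \cite[Theorem 8]{HVZ}, which is its first equality.

\begin{Lem}\label{L:HVZ}
For $T=[T',T'']$ one has
\[ E_T=[\EU(\fa_{T'}),\EU(\fa_{T''})]=[E_{T'},\GU(\fa_{T''})]=[\GU(\fa_{T'}),E_{T''}]. \]
The same holds over each ring $C$ as above.
\end{Lem}

By a \emph{$T$-commutator} we mean an iterated commutator of elements $g_i\in G_i$, bracketed according to $T$. It lies in $\GU(\fa_T)$ by Lemma~\ref{L:level}. If all $G_i$ are normal in $\GU(A)$, the set of $T$-commutators is stable under conjugation, and by induction on $T$ it generates $\llbracket G_0,\ldots,G_m\rrbracket$. In that case \eqref{mcf} says precisely that all $T$-commutators lie in $E_T$.

\section{Double commutators in the stable range}\label{sec4}

Let $\fa=(I,\Gamma)$ and $\fb=(J,\Delta)$ be form ideals of an arbitrary form ring. In $A^4$, with the componentwise involution, consider the central idempotents $\sigma=(0,1,0,1)$ and $\tau=(0,0,1,1)$. Embed $A$ diagonally and set
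\[ \tilde A=A\oplus I\sigma\oplus J\tau\oplus(I\circ J)\sigma\tau,\qquad
\tilde\Lambda=\Lambda\oplus\Gamma\sigma\oplus\Delta\tau\oplus(\Gamma\circ\Delta)\sigma\tau. \]
Then $(\tilde A,\tilde\Lambda)$ is a form ring. Indeed, by \eqref{cross} it suffices to check that $\xi\alpha\bar\xi\in\tilde\Lambda$ when each of $\xi$ and $\alpha$ lies in one summand. This is immediate from the definitions of $\Gamma_{\min}$ and $\Gamma\circ\Delta$. The construction commutes with the extensions of scalars of \S\ref{sec2}. We write matrices over $\tilde A$ as quadruples of matrices over $A$.

\begin{Lem}\label{L:double}
The quadruple $(e,e,e,u)$ lies in $\EU(\tilde A)$ if and only if $u\in[\EU(\fa),\EU(\fb)]$.
\end{Lem}

\begin{proof}
Consider the groups
\begin{align*}
D&=\{(x,x,x,x)\mid x\in\EU(A)\},&E_1&=\{(e,g,e,g)\mid g\in\EU(\fa)\},\\
E_2&=\{(e,e,h,h)\mid h\in\EU(\fb)\},&E_3&=\{(e,e,e,u)\mid u\in[\EU(\fa),\EU(\fb)]\}.
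\end{align*}
The first three lie in $\EU(\tilde A)$, and hence so does $E_3=[E_1,E_2]$. The group $D$ normalises $E_1$ and $E_2$, and all three normalise $E_3$. Thus $DE_1E_2E_3$ is a subgroup. It contains every transvection whose parameter lies in one summand of $\tilde A$ or $\tilde\Lambda$; for the last summand we use Lemma~\ref{L:level}. Therefore $\EU(\tilde A)=DE_1E_2E_3$. An element of this product has the form $(x,xg,xh,xghu)$. Its first three components equal $e$ only if $x=g=h=e$.
\end{proof}

\begin{Lem}\label{L:sr}
One has $\sr(\tilde A)\le\sr(A)$.
\end{Lem}

\begin{proof}
The double of $A$ along $I$ is the ring $A'=\{(a,b)\in A^2\mid a-b\in I\}$. The ring $\tilde A$ is obtained by doubling $A$ along $J$, and then doubling $A\oplus J\tau$ along $I\oplus(I\circ J)\tau$. So it suffices to show that $\sr(A')\le k=\sr(A)$.

Let $d_i=(a_i,b_i)$, $1\le i\le k+1$, be a right unimodular row over $A'$. Adding suitable $d_{k+1}(c_i,c_i)$ to $d_i$, we may assume that $(a_1,\ldots,a_k)$ is unimodular. Then $\sum_{i\le k}b_ix_i=1-c$ for some $x_i\in A$ and $c\in I$. If $\sum_{i\le k+1}b_iy_i=1$, then the row $(b_1,\ldots,b_k,b_{k+1}y_{k+1}c)$ is unimodular. Hence there are $c_i'\in I$ such that the row $(b_i+b_{k+1}c_i')_{i\le k}$ is unimodular. After adding $d_{k+1}(0,c_i')$ to $d_i$, the right ideal generated by $d_1,\ldots,d_k$ contains elements $(1,p)$ and $(q,1)$. So it contains $(1,p)(1-q,0)+(q,1)=1$.
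\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MS}]
Let $g\in\GU(\fa)$ and $h\in\GU(\fb)$. By \eqref{basis}, the matrices $(e,g,e,g)$ and $(e,e,h,h)$ lie in $\GU(\tilde A)$. Their commutator $(e,e,e,[g,h])$ lies in $\EU(\tilde A)$ by Lemmas~\ref{L:sr} and~\ref{L:stab}. Now apply Lemma~\ref{L:double}.
\end{proof}

\section{Localisation and patching}\label{sec5}

In this section $(A,\Lambda)$ is any form ring with a ring of scalars $B$. The first two lemmas are forms of the Quillen--Suslin principles, and we include their short proofs. We use the following remark.
\par\smallskip
$(*)$ If two matrices over $A[y]$ agree at $y=0$ and agree over $A_s[y]$, then they become equal after the substitution $y\mapsto s^ky$, for all large $k$.

\begin{Lem}\label{L:dil}
Let $s\in B$ and $u(y)\in\EU(A_s[y])$ with $u(0)=e$. For all large $k$, the matrix $u(s^ky)$ is the image of some $v(y)\in\EU(A[y])$ with $v(0)=e$.
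\end{Lem}

\begin{proof}
Splitting off the constant term in each transvection, we see that $u(y)$ is a product of conjugates of transvections $T_{ij}(y\xi)$. Let $\mathfrak z=(zA_s[y,z],z\Lambda_s[y,z])$. The form ideal $\mathfrak z\circ\mathfrak z$ contains $(z^3A_s[y,z],z^3\Lambda_s[y,z])$. By Lemma~\ref{L:level},
\[ u(z^3y)\in\EU(\mathfrak z\circ\mathfrak z)\le\FU(\mathfrak z). \]
Thus $u(z^3y)$ is a product of transvections $T_{ij}(z\xi(y,z))$. For large $l$, the substitution $z=s^l$ clears all denominators. So $u(s^{3l}y)$ is the image of some $v(y)\in\EU(A[y])$, which we replace by $v(y)v(0)^{-1}$. Larger exponents are obtained by further substitutions $y\mapsto sy$.
\end{proof}

\begin{Lem}\label{L:lg}
Let $s_1,\ldots,s_r$ generate the unit ideal of $B$. Let $c(x)\in\GL(2n,A[x])$ satisfy $c(0)=e$ and lie in $\EU(A_{s_i}[x])$ for all $i$. Then $c(1)\in\EU(A)$.
\end{Lem}

\begin{proof}
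Apply Lemma~\ref{L:dil} and $(*)$ to $c(z)^{-1}c(z+y)$, over $A[z]$. For large $k$ we get $c(z)^{-1}c(z+s_i^ky)\in\EU(A[z,y])$ for all $i$. Write $1=\sum b_is_i^k$, and let $z_j$ be the sum of the first $j$ terms. Then $c(1)$ is the product of the elementary matrices $c(z_{j-1})^{-1}c(z_j)$.
\end{proof}

The next lemma patches two paths from $e$ to $w$, given a homotopy between them on the overlap.

\begin{Lem}\label{L:glue}
Let $sB+tB=B$ and $w\in\GL(2n,A)$. Suppose that $a(x)\in\EU(A_s[x])$, $b(x)\in\EU(A_t[x])$ and $L(x,y)\in\EU(A_{st}[x,y])$ satisfy
\begin{gather*}
a(0)=e,\quad b(0)=e,\quad a(1)=w,\quad b(1)=w,\\
L(x,0)=L(0,y)=L(1,y)=e,\qquad L(x,1)=a(x)^{-1}b(x).
\end{gather*}
Then $w\in\EU(A)$.
\end{Lem}

\begin{proof}
Apply Lemma~\ref{L:dil} over $A_s[x]$ with respect to $t$, and over $A_t[x,z]$ with respect to $s$. For large $k$ we obtain matrices
\begin{align*}
v_1(x,y)&\in\EU(A_s[x,y])&&\text{with image }L(x,t^ky),\\
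v_2(x,z,y)&\in\EU(A_t[x,z,y])&&\text{with image }L(x,z)^{-1}L(x,z+s^ky),
\end{align*}
both equal to $e$ at $y=0$. By $(*)$, after increasing $k$ they are also equal to $e$ at $x=0$ and at $x=1$. Write $1=pt^k+qs^k$, and put $u_1(x)=v_1(x,p)$ and $u_2(x)=v_2(x,pt^k,q)$. Then $u_1u_2=a^{-1}b$ over $A_{st}[x]$. Hence $au_1\in\EU(A_s[x])$ and $bu_2^{-1}\in\EU(A_t[x])$ patch to a matrix $c(x)\in\GL(2n,A[x])$. It satisfies $c(0)=e$ and $c(1)=w$, so Lemma~\ref{L:lg} applies.
\end{proof}

\section{Main lemma on multiple commutators}\label{sec6}

Now let $A$ be quasi-finite. For $g\in\GU(\fa_T)$ define
\[ \cE_T(g)=\{s\in R_0\mid\text{the image of $g$ lies in }E_T((R_0)_s)\}. \]
This set contains $0$ and is closed under multiplication by $R_0$. It contains $1$ precisely when $g\in E_T$. If the image of $g$ lies in $E_T(S^{-1}R_0)$, then $\cE_T(g)$ meets $S$. In general it is not closed under addition. However, addition is possible across a commutator.

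\begin{Lem}\label{L:main}
Let $T=[T',T'']$, $g\in\GU(\fa_{T'})$ and $h\in\GU(\fa_{T''})$. Then
\[ \cE_{T'}(g)+\cE_{T''}(h)\subseteq\cE_T([g,h]). \]
\end{Lem}

\begin{proof}
Let $s\in\cE_{T'}(g)$ and $t\in\cE_{T''}(h)$. We work over $B=(R_0)_{s+t}$, where $s$ and $t$ generate the unit ideal. Write $g\in E_{T'}(B_s)$ as a word in commutators of conjugates of transvections $T_{ij}(\xi)$ of the levels $\fa_i$, and replace each of these by $T_{ij}(x\xi)$. This gives $g(x)\in E_{T'}(B_s[x])$ with $g(0)=e$ and $g(1)=g$. Construct $h(x)\in E_{T''}(B_t[x])$ in the same way. Put
\begin{gather*}
a(x)=[g(x),h],\qquad b(x)=[g,h(x)],\\
L(x,y)=[g(x),h(x+y-xy)]^{-1}\,[g(x+y-xy),h(x)].
\end{gather*}
By Lemma~\ref{L:HVZ}, $a\in E_T(B_s[x])$ and $b\in E_T(B_t[x])$. Clearly, $L\in E_T(B_{st}[x,y])$. Direct substitution shows that $a$, $b$, $L$ and $w=[g,h]$ satisfy the equalities of Lemma~\ref{L:glue}.

Form $\tilde A$ for the form ideals $\fa_{T'}$ and $\fa_{T''}$, and apply the map $u\mapsto(e,e,e,u)$. By Lemmas~\ref{L:HVZ} and~\ref{L:double}, it sends $a$, $b$ and $L$ to elementary matrices over $\tilde A_{B_s}[x]$, $\tilde A_{B_t}[x]$ and $\tilde A_{B_{st}}[x,y]$. Lemma~\ref{L:glue} gives $(e,e,e,w)\in\EU(\tilde A_B)$. By Lemma~\ref{L:double} again, $w\in E_T(B)$.
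\end{proof}

\begin{Lem}\label{L:generic}
Suppose that either $T=i$ and $w\in\SU(\fa_i)$, or $T=[i,j]$ and $w$ is a $T$-commutator. Then $\cE_T(w)$ is not contained in any finite union of maximal ideals of $R_0$.
\end{Lem}

\begin{proof}
We must show that $w\in E_T(C)$ for each semilocalisation $C$. In the first case this is the definition. In the second it follows from Theorem~\ref{T:MS}, since $\sr(A_C)\le1$ by \eqref{bass}.
\end{proof}

\section{Proof of Theorem~\ref{T:general}}\label{sec7}

We may enlarge each marked factor $G_j$ to $\SU(\fa_j)$, and each other factor to $\GU(\fa_i)$. All factors are then normal, so it suffices to prove that every $T$-commutator $w$ lies in $E_T$.

Let $T_0,\ldots,T_r$ be the marked brackets and factors, numbered so that $T_0$ is a bracket. Then $r=k+l-1\ge d+2-n$. Let $w_j$ be the part of $w$ corresponding to $T_j$, and put $\cE_j=\cE_{T_j}(w_j)$. Apply Lemma~\ref{L:main} repeatedly, using the element $0$ for all unmarked factors. We get
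\begin{equation}\label{sum}
\cE_0+\cE_1+\ldots+\cE_r\subseteq\cE_T(w).
\end{equation}

Cover $\Max(R)$ by finitely many Noetherian subspaces of dimension at most $d$, and pick a point in each irreducible component of each of them. These points contract to maximal ideals of $R_0$. By Lemma~\ref{L:generic} there is an $s_1\in\cE_1$ which vanishes at none of them. Then $R/s_1R$ is zero or has $\delta\le d-1$. Continuing in this way, we find $s_j\in\cE_j$, $1\le j\le r$, generating an ideal $\mathfrak j$ of $R_0$ such that $R/\mathfrak jR$ is zero or
\[ \delta(R/\mathfrak jR)\le d-r\le n-2. \]

Let $S=1+\mathfrak j$. The ideal $\mathfrak j$ lies in the Jacobson radical of $S^{-1}R_0$. By integrality it also lies in that of $S^{-1}R$. Hence $\Max(S^{-1}R)=\Max(R/\mathfrak jR)$, and \eqref{bass} gives $\sr(S^{-1}A)\le n-1$. By Theorem~\ref{T:MS}, $w_0\in E_{T_0}(S^{-1}R_0)$. So $\cE_0$ meets $1+\mathfrak j$. Since $\mathfrak j\subseteq\cE_1+\ldots+\cE_r$, inclusion \eqref{sum} shows that $1\in\cE_T(w)$. \qed

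\section{Counterexamples}\label{sec8}

\subsection{}
Let a topological group act on a space $Q$ which is homotopy equivalent to a sphere of odd dimension, and let $M$ be a finite complex. Let $\mathsf h^*$ be integral cohomology or complex $K$-theory. Then $\mathsf h^*(M\times Q)$ is a free $\mathsf h^*(M)$-module with basis $1,\omega$, where $\omega$ generates the reduced group of $Q$.

A continuous map $g$ from $M$ to the group defines a homeomorphism $(z,p)\mapsto(z,g(z)p)$ of $M\times Q$. Write the pullback of $\omega$ under it as $a(g)\omega+b(g)$. The class $a(g)$ has even degree. The class $b(g)$ is the pullback of $\omega$ under $z\mapsto g(z)p_0$, where $p_0$ is a base point. In particular, $b(g)=0$ if $g$ is homotopic to the constant $e$, as every elementary matrix is.

Composition gives $a(gh)=a(g)a(h)$ and $b(gh)=b(g)+a(g)b(h)$. Hence $b([g,h])=(1-a(h))b(g)-(1-a(g))b(h)$. Thus, if $b(g_i)=0$ for all $i\ge1$, then
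\begin{equation}\label{affine}
b([g_0,g_1,\ldots,g_m])=(1-a(g_1))\cdots(1-a(g_m))\,b(g_0).
\end{equation}

We also need a degree computation. Let $r_p$ be the reflection in a unit vector $p$ of Euclidean space of even dimension $N$. The self-map $p\mapsto r_p(p_0)$ of $S^{N-1}$ has degree $\pm2$. Indeed, every point other than $p_0$ has exactly two preimages $\pm p$, and the antipodal map preserves orientation. The induced map $\RP^{N-1}\to S^{N-1}$ has degree $\pm1$.

\subsection{Proof of Theorem~\ref{T:range}}
For $n\ge d+2$ apply Theorem~\ref{T:general} with $k=1$ and $l=0$. For the converse it suffices to give an example of dimension $n-1$. Let $F=\mathbb C(t_1,\ldots,t_n)$ and
\[ R=F[u_1,v_1,\ldots,u_n,v_n]\Big/\Big(u_1v_1,\ldots,u_nv_n,\ \sum_i(u_i+v_i)-1\Big). \]
Its spectrum is a union of affine spaces of dimension $n-1$. Take the trivial involution, $\lambda=1$ and $\Lambda=0$. Then $\GU(R)$ is the orthogonal group of $q(x,y)=\sum x_iy_i$.

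Put $x_i=t_iu_i+v_i$. Since $u_ix_i=t_iu_i^2$ and $v_ix_i=v_i^2$, the row $x$ is unimodular. Choose $y$ such that $p=(x,y)$ has $q(p)=1$, and let $p_0=e_1+e_{-1}$. Consider the reflections $r_p(v)=v-\langle p,v\rangle p$ and $r_{p_0}$. We claim that
\[ w=[r_p,r_{p_0},\ldots,r_{p_0}]\qquad(m\text{ copies of }r_{p_0}) \]
is not elementary.

Suppose it is. Then $y$, a factorisation of $w$ into transvections, and the identities they satisfy are all defined over $\mathbb C[t_1,\ldots,t_n,1/P]$ in place of $F$, for some polynomial $P\ne0$. Choose radii $\rho_i>0$ such that one monomial of $P$ dominates the sum of the others on the torus $\mathbb T=\{|t_i|=\rho_i\}$. Then $P$ has no zeros on $\mathbb T$. Let $\Sigma$ be the set of non-negative real solutions $(u,v)$ of the equations defining $R$. It is the boundary of a cross-polytope, so $M=\Sigma\times\mathbb T$ is a closed connected orientable manifold of dimension $2n-1$. All our matrices give continuous maps $M\to\Or(2n,\mathbb C)$.

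This group acts on the complex quadric $Q=\{q=1\}$. The projection $(x,y)\mapsto x$ makes $Q$ an affine bundle over $\mathbb C^n\setminus0$. So $Q$ deformation retracts to the unit sphere $S^{2n-1}$ of the Euclidean space $\{y=\bar x\}$, which contains $p_0$.

The map $p\colon M\to Q$ has degree $\pm1$. Indeed, suppose that no $x_i$ is a non-negative real number. Then $v_i=0$, $t_i=\rho_ix_i/|x_i|$ and $u_i=|x_i|/\rho_i$, while $\sum u_i=1$ fixes the scale. Hence $x/|x|\colon M\to S^{2n-1}$ is a homeomorphism over a non-empty open set.

It follows that $b(r_p)=\pm2$ in $H^{2n-1}(M;\mathbb Z)=\mathbb Z$. Further, $a(r_{p_0})=-1$ and $b(r_{p_0})=0$. By \eqref{affine}, $b(w)=\pm2^{m+1}\ne0$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{T:lower}}
Let $P_j$ be the even part of $\mathbb R[z_0,\ldots,z_j]/(\sum z_i^2-1)$, and let $R=P_{N-1}\otimes P_2^{\otimes m}$. This ring has dimension $N-1+2m$, and its elements are functions on $M=\RP^{N-1}\times(\RP^2)^m$. Fix $p_0\in S^2\subset S^{N-1}$. Let $g_i=r_zr_{p_0}\in\SL(N,R)$, $0\le i\le m$, where $r_z=e-2zz^t$ and $z$ is the variable of the $i$-th factor of $M$.

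For odd $n$ take the unitary group $\GL(2n,R)$ and $Q=\mathbb R^N\setminus0$. For even $n$ take $\Or(2n,R)$, embed $\SL(n,R)$ by $g\mapsto g\oplus(g^t)^{-1}$, and let $Q$ be the real quadric $\{q=1\}$. In both cases $g_i\in\SU$, because matrices of determinant $1$ over a semilocal ring are elementary. In both cases $Q$ deformation retracts to a sphere $S^{N-1}$ on which the $g_i$ act in the standard way.

We apply \eqref{affine} in complex $K$-theory, see \cite{At}. The group $K^1(\RP^{N-1})=\mathbb Z$ is generated by the class of the top cell. By the degree computation, $b(g_0)$ is a generator. For $i\ge1$ we have $b(g_i)=0$, since $K^1(\RP^2)=0$.

Next, $a(g_i)$ is the factor by which $g_i$ multiplies the Thom class of $\mathbb R^N$, the coboundary of $\omega$. This class is given by Clifford multiplication $c(v)\colon\Delta^+\to\Delta^-$ on half-spinors. We have $c(g_iv)=\hat g\,c(v)\,\hat g^{-1}$, where $\hat g=c(z)c(p_0)$ changes sign with $z$. Thus $\hat g$ identifies the transformed complex with the original one tensored by the complexified tautological line bundle $L_i$. So $a(g_i)=L_i$, and $1-L_i$ generates $\tilde K^0(\RP^2)=\mathbb Z/2$.

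By \eqref{affine}, $b([g_0,\ldots,g_m])$ is the external product of $b(g_0)$ and the classes $1-L_i$. Each of them has non-zero reduction modulo $2$. By the K\"unneth isomorphism for $K$-theory modulo $2$ \cite{AT}, the product is non-zero. Hence $[g_0,\ldots,g_m]$ is not elementary. \qed

\section{Commutator formula without dimension conditions}\label{sec9}

In this section $G$ is one of $\GL_{2n}$, $\Sp_{2n}$, $\Or_{2n}$, and $2$ is invertible in the last two cases. Form ideals then correspond to ideals of $R$, the symmetrised product is the usual product, and $\GU(\fa)$ is the kernel $G(R,I)$ of reduction modulo $I$. We may take $R_0=R$; in the linear case we view $R\times R$ as an algebra over itself.

\subsection{}
We work in the motivic homotopy category over a perfect field $k$. For a scheme $X$, the simplicial set $\Sing Z(X)$ consists of the morphisms $X\times\mathbb A^\bullet\to Z$. We quote three results.
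\par\smallskip
(A) For a pointed simplicially connected $Y$, the James construction $JY$ is a model for the motivic loop space $\Omega\Sigma Y$, see \cite[\S2.4]{AWW}.
\par\smallskip
(B) The quadrics $Q_{2l-1}\colon\sum_{i=1}^lx_iy_i=1$ and $Q_{2l}\colon\sum_{i=1}^lx_iy_i=z(1-z)$ are equivalent to $S^{l-1}\wedge\mathbb G_m^{\wedge l}$ and $S^l\wedge\mathbb G_m^{\wedge l}$, respectively, see \cite{ADF}.
\par\smallskip
(C) Let $H\subset H'$ be split semisimple groups such that $H'\to Q=H'/H$ is Nisnevich locally split. For smooth affine $X$ there is an exact sequence of groups
\[ [\Sigma X_+,Q]\longrightarrow\pi_0\Sing H(X)\longrightarrow\pi_0\Sing H'(X). \]
\par\smallskip\noindent
In more detail, Nisnevich locally trivial torsors under $H$ and $H'$ are homotopy invariant on smooth affine schemes by \cite[Theorem 2.4]{AHW3}. Then \cite[\S2.2 and Theorem 2.4.2]{AHW2} shows that $\Sing Q(X)\to\Sing B_{\rm Nis}H(X)\to\Sing B_{\rm Nis}H'(X)$ is a fibre sequence, and that its first term computes motivic homotopy classes. Statement (C) is the sequence of fundamental groups.

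\begin{Lem}\label{L:sphere}
Let $Y=S^a\wedge\mathbb G_m^{\wedge b}$ with $a\ge1$. For any motivic space $X$, the group $\Pi(X)=[\Sigma X_+,\Sigma Y]$ is nilpotent of class at most $3$.
\end{Lem}

\begin{proof}
View $\Pi(X)$ as the group of homotopy classes of maps $X\to\Omega\Sigma Y$. Let $y_1,\ldots,y_4\in\Pi(Y^4)$ be the projections followed by $Y\to\Omega\Sigma Y$. An $r$-fold commutator of the $y_i$ factors through the corresponding map $Y^4\to Y^{\wedge r}$. If an index is repeated, this map is null, because the reduced diagonal of a suspension is null. So the $y_i$ generate a nilpotent group of class at most $4$. We compute in the degree four part of its graded Lie ring.

A cyclic permutation of three coordinates is an elementary matrix, so it acts trivially on $\mathbb A^3/(\mathbb A^3\setminus0)\simeq(S^1\wedge\mathbb G_m)^{\wedge3}$. It also acts trivially on $(S^1)^{\wedge3}$. Since $a\ge1$, it follows that even permutations act trivially on $Y^{\wedge4}$. Hence $\theta=[y_1,y_2,y_3,y_4]$ is unchanged by even permutations of the indices. By antisymmetry, odd permutations change its sign. The Jacobi identity in the first three arguments gives $3\theta=0$. Further,
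\[ [[y_1,y_2],[y_3,y_4]]=[y_1,y_2,y_3,y_4]-[y_1,y_2,y_4,y_3]=2\theta, \]
and likewise $[[y_3,y_4],[y_1,y_2]]=2\theta$. Thus $4\theta=0$, and so $\theta=0$. Consequently, in any $\Pi(X)$ the classes which factor through $Y$ generate a subgroup of class at most $3$.

By the James splitting $\Sigma JY\simeq\bigvee_{i\ge1}\Sigma Y^{\wedge i}$, the map $\bigvee_{i\ge0}\Sigma(Y^i)_+\to\Sigma(JY)_+$ has a section up to homotopy. Applying this to one factor at a time, we see that
\[ \Pi((JY)^4)\longrightarrow\prod_{i_1,\ldots,i_4}\Pi(Y^{i_1}\times\ldots\times Y^{i_4}) \]
is injective. Each of the four projections $(JY)^4\to JY\simeq\Omega\Sigma Y$ restricts to a product of classes which factor through $Y$. So the commutator of the four projections is trivial. By (A), any four elements of any $\Pi(X)$ are pulled back from these projections.
\end{proof}

\begin{Lem}\label{L:path}
Let $X$ be a smooth affine $k$-scheme, and let $w$ lie in the $(4n+1)$-st derived subgroup of $G(X)$. Then there is $\gamma(x)\in G(X\times\mathbb A^1)$ with $\gamma(0)=e$ and $\gamma(1)=w$.
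\end{Lem}

\begin{proof}
Let $H_0\subset\ldots\subset H_r$, $r\le2n$, be the appropriate one of the chains of split groups
\begin{gather*}
\SL_{2n}\subset\SL_{2n+1}\subset\ldots\subset\SL_{4n},\qquad
\Sp_{2n}\subset\Sp_{2n+2}\subset\ldots\subset\Sp_{4n},\\
\SO_{2n}\subset\SO_{2n+1}\subset\ldots\subset\SO_{4n}.
\end{gather*}
The quotient $H_{i+1}/H_i$ parametrises vector--covector pairs with pairing $1$, hyperbolic pairs, or vectors of a fixed non-zero length. So it is a quadric $Q_{2l-1}$ or $Q_{2l}$ with $l\ge3$. The group $H_{i+1}$ is transitive on its points over local rings, so the quotient map is Zariski locally split. By (B), (C) and Lemma~\ref{L:sphere}, the kernel of $\pi_0\Sing H_i(X)\to\pi_0\Sing H_{i+1}(X)$ is nilpotent of class at most $3$, and hence metabelian. So the kernel of $\pi_0\Sing H_0(X)\to\pi_0\Sing H_r(X)$ has derived length at most $4n$.

The derived subgroup of $G(X)$ lies in $H_0(X)$ and maps into this kernel. Indeed, $g\oplus e$ commutes with $e\oplus h$, which is conjugate to $h\oplus e$ by an elementary matrix. Therefore $w$ is trivial in $\pi_0\Sing H_0(X)$, which is the assertion.
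\end{proof}

\subsection{}
Next we pass to ideals, first for algebras over a field.

\begin{Lem}\label{L:field}
If $R$ contains a field, then \eqref{mcf} holds for balanced arrangements of depth at least $4n+2$.
\end{Lem}

\begin{proof}
We may assume that $G_i=G(R,I_i)$ and, by Lemma~\ref{L:HVZ}, that $T=[T',T'']$ has depth exactly $4n+2$. Let $g$ be a $T'$-commutator of $g_1,\ldots,g_M$, and let $h$ be a $T''$-commutator. Let $k$ be the prime field and $X=G^M$. Lemma~\ref{L:path} gives a path $\gamma(x)$ from $e$ to the $T'$-commutator $w\in G(X)$ of the $M$ projections.

Let $\pi_i$ be the endomorphism of $G(X\times\mathbb A^1)$ which replaces the $i$-th coordinate of $X$ by $e$. The $\pi_i$ are commuting idempotents, and $\pi_i(w)=e$. Replace $\gamma$ by $\gamma\cdot\pi_i(\gamma)^{-1}$, successively for $i=1,\ldots,M$. This preserves the endpoints and achieves $\pi_i(\gamma)=e$ for all $i$. Thus $\gamma\equiv e$ modulo the intersection of the $M$ augmentation ideals of $k[X]=k[G]^{\otimes M}$. This intersection equals their product. Specialising at $(g_1,\ldots,g_M)$, we get a path $g(x)$ from $e$ to $g$ in $G(R[x],I_1\cdots I_M[x])$.

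By Lemmas~\ref{L:main} and~\ref{L:generic}, the set $\cE_{T''}(h)$ contains elements $s_1,\ldots,s_r$ generating the unit ideal. By Lemma~\ref{L:HVZ}, $c(x)=[g(x),h]$ lies in each $E_T(R_{s_i}[x])$. Form $\tilde A$ for $\fa_{T'}$ and $\fa_{T''}$, and apply Lemmas~\ref{L:double} and~\ref{L:lg} to $(e,e,e,c(x))$. This gives $[g,h]=c(1)\in E_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:free}]
Again we may assume that $G_i=G(R,I_i)$ and that $T=[T_1,T_2]$ has depth exactly $4n+4$. Write $T_2=[T',T'']$, and consider a $T$-commutator $w=[w_1,[g,h]]$. By Lemma~\ref{L:field} over $R\otimes\mathbb Q$, the set $\cE_{T_1}(w_1)$ contains a positive integer $\nu$. We may take $\nu$ square-free, and odd if $2$ is invertible in $R$. By Lemma~\ref{L:main}, it remains to show that $\cE_{T_2}([g,h])$ meets $1+\nu R$. In other words, we need $[g,h]\in E_{T_2}(R')$, where $R'=(1+\nu R)^{-1}R$.

The ideal $\mathfrak r=\nu R'$ lies in the Jacobson radical of $R'$, and $R'/\mathfrak r$ is a finite product of algebras over finite fields. Let $I$ and $J$ be the ideals of $R'$ corresponding to $\fa_{T'}$ and $\fa_{T''}$. Apply Lemma~\ref{L:field} modulo $\mathfrak r$ and lift the transvections. We obtain $g=g'g''$ and $h=h'h''$, where
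\[ g'\in E_{T'}(R'),\quad h'\in E_{T''}(R'),\quad g''\in G(R',I\cap\mathfrak r),\quad h''\in G(R',J\cap\mathfrak r). \]
By Lemma~\ref{L:HVZ}, $[g,h]\equiv[g'',h'']$ modulo the normal subgroup $E_{T_2}(R')$.

The matrices $g''$ and $h''$ are defined over the subring $R''=\mathbb Z\cdot1+\mathfrak r$. This ring is semilocal, since $\mathfrak r$ lies in its radical and has finite index. Moreover, $I\cap\mathfrak r$ and $J\cap\mathfrak r$ are ideals of $R''$. Theorem~\ref{T:MS} over $R''$ now shows that $[g'',h'']$ lies in the commutator of the elementary subgroups of these two levels. By Lemma~\ref{L:HVZ} that commutator is contained in $E_{T_2}(R')$.

The solvability statement is the case where all $I_i=R$.
\end{proof}

\section{Final remarks}\label{sec10}

The range in Theorem~\ref{T:range} is exact, but we have not determined the exact bound in Theorem~\ref{T:general}. Let $\mu(n,d)$ be the least $m\ge1$ such that the left-normed formula \eqref{mcf} with $G_i=\SU(2n,I_i,\Gamma_i)$ holds whenever $\delta(R)\le d$. For even $n$ and $d\ge n-1$, Theorems~\ref{T:general} and~\ref{T:lower} give
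\[ \Big\lfloor\frac{d+3-n}{2}\Big\rfloor\le\mu(n,d)\le d+3-n. \]
For odd $n$ the lower bound holds with $2n$ in place of $n$.

\begin{Prob}
Compute $\mu(n,d)$, or at least its asymptotic growth in $d$ for fixed $n$.
\end{Prob}

Our proof of Theorem~\ref{T:free} uses a chain of groups whose successive quotients are spheres. We do not know a substitute for this chain over a general form ring.

\begin{Prob}
Does \eqref{mcf} hold for all quasi-finite form rings and all balanced arrangements of sufficiently large depth? Can the depth be chosen independently of $n$?
\end{Prob}

\end{document}
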